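\documentclass{amsart}
\usepackage{amssymb,upgreek}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ex}{\mathrm e}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ci}{\operatorname{ci}}
\newcommand{\ld}[1]{^{\langle #1\rangle}}

\begin{document}

\title{Uncountable Gaps in Hardy Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the infinite regular cardinals $\kappa$, $\lambda$ for which every gap of character $(\kappa,\lambda)$ in a Hardy field can be filled. The answer is given in terms of gaps in $\mathcal P(\N)/\mathrm{fin}$, and is the same for analytic Hardy fields.
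\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
A Hardy field is a field of germs at $+\infty$ of differentiable real functions which contains the derivative of each of its elements. It is ordered by eventual comparison, and is called analytic if its germs have analytic representatives. Aschenbrenner, van den Dries, and van der Hoeven \cite[Theorem~A]{FG} proved that if $A<B$ are countable subsets of a Hardy field $H$, then some Hardy field extension of $H$ has an element between $A$ and $B$. The case $B=\emptyset$ goes back to Sj\"odin~\cite{S}, and the analytic version is due to Aschenbrenner and van den Dries \cite[Theorem~A]{AH}. Here we determine exactly how far countability can be relaxed.

Let $\cG$ be the set of pairs $(\kappa,\lambda)$ of infinite regular cardinals such that $\mathcal P(\N)/\mathrm{fin}$ has a $(\kappa,\lambda)$-gap: a strictly increasing $\kappa$-sequence below a strictly decreasing $\lambda$-sequence, with no element in between. This set is symmetric and has been much studied; see \cite{Sch}. We have $(\omega,\omega)\notin\cG$, whereas $(\omega_1,\omega_1)\in\cG$ by Hausdorff~\cite{H}. By Rothberger~\cite{R}, the least $\kappa$ with $(\omega,\kappa)\in\cG$ is the bounding number $\fb$.

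\begin{mainthm}\label{A}
For infinite regular cardinals $\kappa$, $\lambda$ the following are equivalent:
\begin{enumerate}
\item[(i)] whenever $A<B$ are subsets of a Hardy field $H$, with $A$ of cofinality $\kappa$ and $B$ of coinitiality $\lambda$, there is $f$ in a Hardy field extension of $H$ with $A<f<B$;
\item[(ii)] the same, with $H$ and its extension required to be analytic;
\item[(iii)] none of the following holds:
\begin{enumerate}
\item[(a)] $(\kappa,\lambda)\in\cG$;
\item[(b)] $(\kappa,\omega)\in\cG$ and $(\omega,\lambda)\in\cG$;
\item[(c)] $\{\kappa,\lambda\}=\{\omega,\mu\}$ for some $\mu$ with $(\mu,\mu)\in\cG$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

\noindent
Thus (a)--(c) list the characters of the gaps that occur in maximal Hardy fields, and also in maximal analytic Hardy fields. The theorem is proved in ZFC, and the results of \cite{FG,AH} quoted above correspond to $\kappa=\lambda=\omega$. (If a side is empty or has an endpoint facing the other side, the problem reduces to $B=\emptyset$. Then $f$ exists iff $A$ is bounded by a continuous germ, by \cite[Theorem~5.1]{FG}.) Some uncountable gaps in maximal Hardy fields were exhibited in \cite[Corollaries~4.5, 4.8]{AH}. For other work on these fields without the Continuum Hypothesis, see \cite{APC}.

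Obstruction (a) is the expected one, and it is the only one if $\omega<\min(\kappa,\lambda)<\fb$. Obstructions (b) and (c) come from the derivation: the gaps we construct for them can be filled by continuous germs.

\begin{maincor}\label{B}
Each of $(\omega,\omega_1)$, $(\omega_1,\omega_1)$, $(\omega,\fb)$, $(\fb,\fb)$ is the character of a gap in some maximal Hardy field. Under the Proper Forcing Axiom there are no others, up to symmetry. Moreover, in \textup{ZFC}, some maximal Hardy field is not maximal as a field of continuous germs.
\end{maincor}

\noindent
When (iii) fails, Theorem~\ref{A} does not say which individual gaps can be filled. We do show, with no assumption on cardinalities, that this never depends on $H$:

\begin{mainthm}\label{C}
Let $A<B$ be subsets of a Hardy field $H$. If some Hardy field containing $A\cup B$ has an element between $A$ and $B$, then so does some Hardy field extension of $H$.
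\end{mainthm}

\noindent
Section~\ref{set} contains the set theory we need. In Section~\ref{pc} we construct pseudolimits of long pseudo-cauchy sequences (pc-sequences). We start from the criterion in \cite[Lemma~3.4]{FG}, but the infinite sums used there are not available. The main new step is to interpolate a sequence of linear differential equations and then solve the resulting equation. Section~\ref{red} reduces arbitrary gaps to four kinds, in the spirit of [ADH, 16.1] and \cite[Section~8]{FG}. Two of these are covered by Section~\ref{pc}. The other two are filled in Section~\ref{fill}, using Sj\"odin's ``reverse engineering'' as developed in \cite[Sections~5, 6, 9]{FG}. Section~\ref{ex} constructs the unfillable gaps, and Section~\ref{amb} proves Theorem~\ref{C}.

\subsection*{Notations and conventions}
Our terminology is that of \cite{FG} and [ADH]. The letters $i,j,k,m,n$ denote natural numbers, $\rho,\sigma,\tau$ ordinals, and $\kappa,\lambda,\mu$ infinite regular cardinals. ``Increasing'' and ``decreasing'' are meant in the weak sense. We write $\Cc$ for the ring of continuous germs at $+\infty$, $\Cc^r$ for its subring of germs of class $\Cc^r$, and $\Cc^{<\infty}:=\bigcap_n\Cc^n$. The germ of the identity is $x$. For germs, $f\le g$ and $f<_{\ex}g$ mean that $f(t)\le g(t)$, respectively $f(t)<g(t)$, eventually. Also $f\preceq g$ means $f=O(g)$, and $f\prec g$ means $f/g\to0$; the relations $\asymp$, $\sim$ are as usual. We put $f^\dagger:=f'/f$, and $f^{\inv}$ is the compositional inverse of $f$. A germ is \emph{hardian} if it lies in a Hardy field, and \emph{$H$-hardian} if it lies in a Hardy field extension of $H$.

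For subsets $A<B$ of a Hardy field, the \emph{character} of $(A,B)$ is $(\cf A,\ci B)$, and a germ $f$ \emph{fills} $(A,B)$ if $A<_{\ex}f<_{\ex}B$. A \emph{gap} in $H$ is a partition $(A,B)$ of $H$ with $A<B$ and $\cf A$, $\ci B$ infinite.

We use the standard rules for Hardy fields freely. For nonzero $f,g\not\asymp1$, each of $\preceq$, $\prec$, $\sim$ holds between $f,g$ iff it holds between $f',g'$. If $f\preceq1\prec g$, then $f'\prec g'$; hence $f'\prec f^2g'$ whenever $f,g\succ1$. If $\ell\in H^{>\R}$, then the \emph{conjugate} $H\circ\ell^{\inv}$ is a Hardy field, whose derivation corresponds to $(\ell')^{-1}\partial$ on $H$.

A Hardy field $H\supseteq\R$ is \emph{closed} if it is $\upomega$-free, newtonian, and Liouville closed. We need the following facts.
\begin{enumerate}
\item[(F1)] A maximal or maximal analytic Hardy field is closed \cite[11.19, 11.20]{TM}, has no upper bound in $\Cc$, and is dense in each of its Hardy field extensions \cite[Corollary~2.5, Theorem~B]{AH}.
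\item[(F2)] Let $H$ be closed and let $(\ell_\rho)$ be a \emph{logarithmic sequence} in $H$: it is strictly decreasing and coinitial in $H^{>\R}$, with $\ell_{\rho+1}=\log\ell_\rho$. Then $(\ell_\rho^{\dagger\dagger})$ is a pc-sequence without a pseudolimit in $H$ [ADH, 11.5--11.7].
\end{enumerate}
We fix an increasing $\Cc^\infty$-function $\alpha\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\section{Set-Theoretic Preliminaries}\label{set}

\noindent
A star on $\subseteq$ or $\le$ allows finitely many exceptions. A monotone sequence of regular length in a partially ordered set is eventually constant or has a strictly monotone cofinal subsequence. So if $(\kappa,\lambda)\notin\cG$, then we can also interpolate between weakly monotone sequences, of lengths $\kappa$ and $\lambda$, of subsets of a countable set. We recall Rothberger's observation \cite{R,Sch}:
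\begin{enumerate}
\item[(R)] $(\omega,\kappa)\notin\cG$ iff each $\le^*$-increasing $\kappa$-sequence in $\N^\N$ has a $\le^*$-upper bound.
\end{enumerate}
Indeed, an unbounded sequence $(f_\rho)$ gives the gap formed by the sets $\{(i,j):j\le f_\rho(i)\}$ and $\{(i,j):i\ge n\}$. Conversely, given $(X_\rho)$ below $Y_0\supseteq Y_1\supseteq\cdots$, a bound $f$ for the functions $n\mapsto\min\{m\ge n:X_\rho\setminus[0,m)\subseteq Y_n\}$ gives the interpolant $\bigcap_n\big(Y_n\cup[0,f(n))\big)$.

In this section $\rho,\sigma$ range over $\kappa$.

\subsection*{Diagonal arguments}
By a \emph{tree} we mean a nonempty set $\mathcal T$ of finite strictly increasing sequences in $\N$, closed under initial segments, such that for each $\pi\in\mathcal T$ the extension $\pi c$ lies in $\mathcal T$ for all large $c\in\N$. Only finitely many nodes have their last entry below a given bound.

\begin{lemma}\label{tree}
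Suppose $(\omega,\kappa)\notin\cG$. Let $\mathcal T$ be a tree with subsets $X_{\rho,k}$ such that:
\begin{enumerate}
\item[(i)] for all $\rho$, $k$, $\pi$, only finitely many $c$ satisfy $\pi c\in X_{\rho,k}$;
\item[(ii)] $X_{\rho,k}\subseteq^*X_{\sigma,k}$ for $\rho<\sigma$.
\end{enumerate}
Then some infinite branch of $\mathcal T$ has only finitely many nodes in each $X_{\rho,k}$.
\end{lemma}
\begin{proof}
Let $T_{\rho,k}(\pi)$ be the largest $c$ with $\pi c\in X_{\rho,k}$, or $0$ if there is none. For fixed $k$ these functions $\mathcal T\to\N$ are $\le^*$-increasing in $\rho$, hence bounded by (R). Take $T$ above these countably many bounds, and choose a branch that always passes from $\pi$ to some $\pi c$ with $c>T(\pi)$.
\end{proof}

\begin{lemma}\label{ctble}
Suppose $(\omega,\kappa)\notin\cG$. Let $(a_\rho)$ be increasing and $(\psi_n)$ decreasing in $\Cc$, with $a_\rho\le\psi_n$ for all $\rho$, $n$. Then some $\phi\in\Cc$ satisfies $a_\rho\le\phi\le\psi_n$ for all $\rho$, $n$.
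\end{lemma}
\begin{proof}
Take continuous representatives on $[0,\infty)$, with $\psi_{n+1}\le\psi_n$ everywhere. Let $T_\rho(n)$ be the least $m\ge n$ with $a_\rho\le\psi_n$ on $[m,\infty)$. Then $(T_\rho)$ is $\le^*$-increasing, so it has a strictly increasing bound $T$. Any continuous $\phi$ with $\psi_n\le\phi\le\psi_{n-1}$ on $[T(n),T(n+1)]$ for all $n\ge1$ will do.
\end{proof}

\subsection*{Sections of tubes}
A \emph{tube} is an open set $U\subseteq\R\times\R^N$ whose fibers $U(t)\subseteq\R^N$ are convex, and are nonempty for all large $t$.

\begin{lemma}\label{tube}
Suppose $(\omega,\kappa),(\kappa,\kappa)\notin\cG$. Let $U_\rho\subseteq\R\times\R^N$ be tubes such that for $\rho<\sigma$ we have $U_\sigma(t)\subseteq U_\rho(t)$ eventually. Then there is a continuous $p\colon[1,\infty)\to\R^N$ such that for each $\rho$ we have $p(t)\in U_\rho(t)$ eventually.
\end{lemma}
\begin{proof}
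First let $N=1$. Put $Q_m:=2^{-m}\Z\cap[-m,m]$. Call $m$ \emph{fine} for $(\rho,j)$ if for each closed interval $J\subseteq[j,j+2]$ of length $\le2^{-m}$ some $q\in Q_m$ satisfies $J\times\{q\}\subseteq U_\rho$. If $m$ is fine, so is $m+1$, and by compactness fine $m$ exist once $j$ is large. Let $T_\rho(j)$ be the least fine $m$, or $0$ if there is none. Then $(T_\rho)$ is $\le^*$-increasing; let $T$ be a bound.

Cover each $[j+\frac12,j+\frac32]$ by the interiors of finitely many closed subintervals of $[j,j+2]$ of length $\le2^{-T(j)}$, and attach to them the finite set $Q_{T(j)}$. Enumerate all these intervals as $J_0,J_1,\dots$, with attached sets $S_0,S_1,\dots$. For fixed $\rho<\sigma$ and almost all $i$, the set
$$V_\rho(i):=\{q\in S_i:J_i\times\{q\}\subseteq U_\rho\}$$
is a nonempty convex subset of $S_i$ containing $V_\sigma(i)$. Let $X_\rho$ and $Y_\rho$ consist of the pairs $(i,q)$ with $q\in S_i$, $V_\rho(i)\ne\emptyset$, and $q\le\min V_\rho(i)$, respectively $q\le\max V_\rho(i)$. Then $X_\rho\subseteq^*X_\sigma\subseteq Y_\sigma\subseteq^*Y_\rho$ for $\rho<\sigma$. Take an interpolant $Z$, and let $q_i$ be the largest $q\in S_i$ with $(i,q)\in Z$, or $0$ if there is none. For each $\rho$ we get $q_i\in V_\rho(i)$ for almost all $i$. So $p:=\sum_iq_i\chi_i$ works, where $(\chi_i)$ is a continuous partition of unity on $[1,\infty)$ subordinate to $(J_i)$.

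For $N>1$, induction gives a section $p_1$ for the projections of the $U_\rho$ to $\R\times\R^{N-1}$. Now apply the case $N=1$ to the tubes $\{(t,q):t>1,\ (t,p_1(t),q)\in U_\rho\}$.
\end{proof}

\section{Pseudolimits of Long Sequences}\label{pc}

\noindent
In this section $H\supseteq\R$ is a closed Hardy field. We prove:

\begin{theorem}\label{pcthm}
If $(\omega,\kappa),(\kappa,\kappa)\notin\cG$, then each pc-sequence of length $\kappa$ in $H$ has a pseudolimit in a Hardy field extension of $H$.
\end{theorem}

\noindent
For $\kappa=\omega$ this is \cite[Corollary~3.2]{FG}. So let $\kappa>\omega$, and let $(a_\rho)_{\rho<\kappa}$ be a pc-sequence in $H$ with no pseudolimit in $H$. Put $b_\rho:=a_{\rho+1}$ and $d_\rho:=|a_{\rho+1}-a_\rho|$. After discarding an initial segment,
$$0<d_\sigma\prec d_\rho,\qquad b_\sigma-b_\rho\prec d_\rho\qquad(\rho<\sigma).$$
The hypothesis on $\cG$ is not used before Proposition~\ref{switch}.

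\subsection*{Choosing scales}

\begin{lemma}\label{scales}
There are a cofinal $I\subseteq\kappa$ and elements $s_\rho\in H^{>\R}$ for $\rho\in I$, each of the form $\log(d_\sigma/d_\tau)$, such that one of the following holds:
\begin{enumerate}
\item[(S1)] all $s_\rho$ equal the same $s$, and there is $d\in H^>$ with $d_\rho\prec d$ and $s\preceq\log(d/d_\rho)\prec\log(d/d_\sigma)$ for all $\rho<\sigma$ in $I$;
\item[(S2)] $s_\sigma\prec s_\rho\sim\log(d_\rho/d_\sigma)$ for all $\rho<\sigma$ in $I$.
\end{enumerate}
In both cases $s_\sigma\preceq\log(d_\rho/d_\sigma)$ for $\rho<\sigma$ in $I$.
\end{lemma}
\begin{proof}
For fixed $\rho$, the elements $\log(d_\rho/d_\sigma)\in H^{>\R}$ increase with $\sigma>\rho$. If for some $\rho$ there is no $\preceq$-largest among them, then we get (S1) with $d=d_\rho$ by thinning out. Otherwise, for each $\rho$ they are from some point on asymptotic to real multiples of a single element. These real factors increase, so they are eventually constant, as $\kappa$ is regular and uncountable. This gives $s_\rho$ with $\log(d_\rho/d_\sigma)\sim s_\rho$ for all large $\sigma$. Choose a cofinal $I$ on which this holds for all $\rho<\sigma$. For $\rho<\sigma<\tau$ in $I$ we then have $s_\sigma\sim\log(d_\rho/d_\tau)-\log(d_\rho/d_\sigma)\prec s_\rho$.
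\end{proof}

\noindent
From now on $\rho,\sigma$ range over $I$. Put $\delta_\rho:=(s_\rho')^{-1}\partial$, and for a function $y$ write $u_\rho:=(y-b_\rho)/d_\rho$. Fixing representatives of $b_\rho$, $d_\rho$, $s_\rho$, we set, for $y$ of class $\Cc^k$,
$$\|y\|_{\rho,k}(t):=\max_{j\le k}\big|\delta_\rho^ju_\rho(t)\big|.$$
This makes sense for $t$ beyond a bound depending only on $\rho$, $k$; for smaller $t$ we give it the value $\infty$.

Let $\ell\in H^{>\R}$, $\delta:=(\ell')^{-1}\partial$, and $0<\varepsilon\prec1$ in $H$. For real $r>0$ we have $r\varepsilon^r\delta(\log\varepsilon)=\delta(\varepsilon^r)\prec1$, and $h\prec\varepsilon^r$ implies $\delta h\prec\delta(\varepsilon^r)$. Hence the additive group
\begin{equation}\label{J}
J_\varepsilon:=\{h\in H:\ h\prec\varepsilon^r\text{ for all real }r<1\}
\end{equation}
is closed under $\delta$ and under multiplication by elements $\preceq\delta(\log\varepsilon)$.

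\begin{lemma}\label{nest}
Let $\delta$ be as above and $\rho<\sigma$. Then there are $e_k,c_{kj}\prec1$ in $H$ such that $\delta^ku_\rho=e_k+\sum_{j\le k}c_{kj}\delta_\sigma^ju_\sigma$ for all $k$, identically in $y$.
\end{lemma}
\begin{proof}
We have $u_\rho=e+\varepsilon u_\sigma$ with $e:=(b_\sigma-b_\rho)/d_\rho\prec1$ and $\varepsilon:=d_\sigma/d_\rho$. As $\delta=\delta(s_\sigma)\delta_\sigma$, the identity holds with $e_k=\delta^ke$, $c_{00}=\varepsilon$, and $c_{k+1,j}=\delta c_{kj}+c_{k,j-1}\delta s_\sigma$, where undefined terms are $0$. Since $\delta s_\sigma\preceq\delta(\log\varepsilon)$, all $c_{kj}$ lie in $J_\varepsilon$.
\end{proof}

\noindent
Taking $\ell=s_\rho$ we obtain, for $\rho<\sigma$ and as $t\to\infty$,
\begin{equation}\label{comp}
\|y\|_{\rho,k}(t)\le o(1)\cdot\big(1+\|y\|_{\sigma,k}(t)\big),\quad\text{uniformly in }y.
\end{equation}
An \emph{$n$-limit} is a germ $f\in\Cc^n$ with $\|f\|_{\rho,n}\preceq1$ for all $\rho$. By \eqref{comp} we then even have $\|f\|_{\rho,n}\prec1$ for all $\rho$. The next lemma adapts \cite[Lemma~3.4]{FG}.

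\begin{lemma}\label{crit}
If $f$ is an $n$-limit for every $n$, then $f$ is $H$-hardian and is a pseudolimit of $(a_\rho)$.
\end{lemma}
\begin{proof}
Let $P\in H\{Y\}$, $P\ne0$. Since $H$ is closed and $(a_\rho)$ diverges, $P(a_\rho+d_\rho Y)$ has Newton degree $0$ for all large $\rho$, by [ADH, 11.4.11, 11.4.12, 14.0.2]. For such $\rho$ this means the following. There is $\ell\in H^{>\R}$ such that, when $P(a_\rho+d_\rho Y)$ is written as a polynomial in $Y,\delta Y,\delta^2Y,\dots$ with $\delta=(\ell')^{-1}\partial$, its constant term $P(a_\rho)$ is nonzero and $\succ$ all other coefficients. Substitute $Y=(f-a_\rho)/d_\rho=(f-b_\rho)/d_\rho\pm1$. All $\delta^kY$ are bounded by Lemma~\ref{nest}, so $P(f)\sim P(a_\rho)$. Thus $P(f)$ is a unit of $\Cc^{<\infty}$, and $f$ is $H$-hardian. Finally, $f-b_\rho\prec d_\rho$ gives $f-a_\rho\asymp d_\rho$ for all $\rho$.
\end{proof}

\subsection*{Raising the order}
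We now assume $(\omega,\kappa),(\kappa,\kappa)\notin\cG$.

\begin{prop}\label{switch}
Let a $\Cc^n$-function $f\colon[a,\infty)\to\R$ represent an $n$-limit. Then for all large $c$ there is a $\Cc^n$-function $f_c\colon[a,\infty)\to\R$ that agrees with $f$ on $[a,c]$ and represents an $(n+1)$-limit, such that for each $\rho$,
$$\sup_{t\ge c}\|f_c\|_{\rho,n}(t)\to0\quad\text{as }c\to\infty.$$
\end{prop}

\begin{proof}[Proof in case \textup{(S1)}]
Dividing by $d$ and conjugating by $s$ we arrange $d=1$ and $s=x$. Then $d_\rho\prec1$, and $d_\sigma\prec d_\rho^k$ for all $k$ and $\rho<\sigma$. It suffices to find one $(n+1)$-limit $g$. For then $f_c:=f+\alpha(x-c)(g-f)$ satisfies $\|f_c\|_{\rho,n}\le C(\|f\|_{\rho,n}+\|g\|_{\rho,n})$, with $C$ depending only on $n$.

Let $m:=n+3$. By \eqref{J} we have $(b_\sigma-b_\rho)^{(m)}\prec d_\rho^{1/2}$ for $\rho<\sigma$. So Lemma~\ref{tube} gives continuous $p_0,p_1$ with
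$$|p_0-b_\rho|<_{\ex}d_\rho^{1/2},\qquad|p_1-b_\rho^{(m)}|<_{\ex}d_\rho^{1/2}\qquad\text{for all }\rho.$$
For $r>0$ put $K(r):=(1-\alpha(2r-1))r^{m-1}/(m-1)!$ and $K_0(r):=K^{(m)}(r)$, and let both vanish for $r\le0$. Then $K$, $K_0$ are of class $\Cc^{n+1}$ with support in $[0,1]$. Integration by parts gives, for $h$ of class $\Cc^m$,
$$h(t)=(-1)^m\int_0^1h^{(m)}(t+r)K(r)\,dr-\int_0^1h(t+r)K_0(r)\,dr.$$
Define $g$ by the right-hand side with $p_1,p_0$ in place of $h^{(m)},h$. Subtract the identity for $h=b_\sigma$, and let derivatives fall on the kernels. As $d_\sigma$ eventually decreases, we get $g\in\Cc^{n+1}$ and $(g-b_\sigma)^{(k)}\preceq d_\sigma^{1/2}$ for $k\le n+1$. Each derivative of $1/d_\rho$ is bounded by a power of $1/d_\rho$. So for $\sigma>\rho$, both terms in $(g-b_\rho)/d_\rho=(g-b_\sigma)/d_\rho+(b_\sigma-b_\rho)/d_\rho$ have bounded derivatives up to order $n+1$.
\end{proof}

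\begin{proof}[Proof in case \textup{(S2)}]
Let $m:=n+1$. There are reals $\eta\in(0,1)$ and $C$ with the following property. If $u$ is of class $\Cc^m$ on $[r_0,\infty)$ and $|(\partial+1)^mu|\le\eta\big(1+\sum_{k<m}|u^{(k)}|\big)$ there, then
\begin{equation}\label{stab}
\max_{k\le m}|u^{(k)}|\le C\Big(1+\max_{k<m}|u^{(k)}(r_0)|\Big)\quad\text{on }[r_0,\infty).
\end{equation}
Indeed, for $V:=\sum_{k<m}|u^{(k)}|$, variation of constants gives
$$V(r)\le C_0V(r_0)+C_0\eta\int_{r_0}^r\ex^{-(r-q)/2}\big(1+V(q)\big)\,dq$$
with $C_0\ge1$ depending only on $m$, so we can take $\eta=1/(4C_0)$.

For $p\in\R^{m+1}$ consider the affine form $L_p(y):=y^{(m)}+\sum_{k<m}p_ky^{(k)}+p_m$ on $m$-jets at $t$. For large $t$ it can be written uniquely as
$$L_p(y)=d_\rho(s_\rho')^m\Big((\delta_\rho+1)^mu_\rho+\sum_{k<m}\xi_k\delta_\rho^ku_\rho+\xi_m\Big).$$
Here $p\mapsto\xi=\xi^\rho(t,p)$ is an affine bijection of $\R^{m+1}$ depending continuously on $t$. So the inequalities $|\xi_k^\rho(t,p)|<\eta$ $(k\le m)$ define a tube $U_\rho$.

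\medskip\noindent\emph{Claim: for $\rho<\sigma$ we have $U_\sigma(t)\subseteq U_\rho(t)$ eventually.}\medskip

\noindent
Let $e$, $\varepsilon$ be as in the proof of Lemma~\ref{nest}, and put $\delta:=\delta_\rho$ and $h:=s_\rho'/s_\sigma'$, so $\delta_\sigma=h\delta$. We have $1\prec h\prec s_\rho^2$, hence $\log(h^j/\varepsilon)\sim s_\rho$, and thus $\gamma_j:=\delta\log(h^j/\varepsilon)\sim1$. Induction on $k$ gives
$$\delta_\sigma^ku_\sigma=\varepsilon^{-1}h^k(\delta+\gamma_{k-1})\cdots(\delta+\gamma_0)(u_\rho-e).$$
Call an affine form in $u_\rho,\dots,\delta^{m-1}u_\rho$ over $H$ \emph{small} if all its coefficients are $\prec1$. Since $\delta$ maps bounded elements of $H$ to elements $\prec1$, the form $\varepsilon h^{-m}\delta_\sigma^ku_\sigma$ is small for $k<m$, and for $k=m$ it differs from $(\delta+1)^mu_\rho$ by a small form. Moreover $d_\sigma(s_\sigma')^m=\varepsilon h^{-m}d_\rho(s_\rho')^m$. Hence $\xi^\rho(t,p)\to0$ as $t\to\infty$, uniformly for $p\in U_\sigma(t)$. This proves the claim.

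Take $p$ as in Lemma~\ref{tube}. On $[c,\infty)$, let $f_c$ be the solution of the linear equation $L_{p(t)}(y)(t)=0$ that has the same $n$-jet at $c$ as $f$. Applying \eqref{stab} in the variable $s_\sigma$, for each $\sigma$, shows that $f_c$ represents an $m$-limit. Given $\rho$, fix $\sigma>\rho$. For large $c$ we have $\|f\|_{\sigma,n}(c)\le1$ and $p(t)\in U_\sigma(t)$ for $t\ge c$, so $\|f_c\|_{\sigma,n}\le2C$ on $[c,\infty)$. Now use \eqref{comp}.
\end{proof}

\subsection*{Proof of Theorem~\ref{pcthm}}
We build a tree together with continuous functions $f^\pi\colon[1,\infty)\to\R$, where $f^\pi$ represents an $n$-limit if $\pi$ has length $n$. For the empty node, apply Lemma~\ref{tube} to the tubes given by $|p-b_\rho(t)|<d_\rho(t)$. Given $\pi$ of length $n$, take $a\ge1$ beyond its entries with $f^\pi$ of class $\Cc^n$ on $[a,\infty)$. For all integers $c\ge a+1$ to which Proposition~\ref{switch} applies, admit the node $\pi c$, and let $f^{\pi c}$ equal $f^\pi$ on $[1,c]$ and $(f^\pi)_c$ on $[c,\infty)$.

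Let $X_{\rho,k}$ consist of the nodes $\pi=(c_1,\dots,c_n)$ with $n>k$ and $\|f^\pi\|_{\rho,k}(t)>1$ for some $t\ge c_n$. Hypothesis (i) of Lemma~\ref{tree} holds by Proposition~\ref{switch}, and (ii) holds by \eqref{comp}. Take a branch $(c_1,c_2,\dots)$ as in that lemma, and let $f$ agree with $f^{(c_1,\dots,c_n)}$ on $[1,c_{n+1}]$ for each $n$. Then $f$ is of class $\Cc^{n-1}$ on $(c_n-1,c_{n+1})$, so $f\in\Cc^{<\infty}$. For all $\rho$, $k$ we have $\|f\|_{\rho,k}\le1$ on $[c_n,c_{n+1}]$ for almost all $n$. Lemma~\ref{crit} finishes the proof. \qed

\begin{cor}\label{pccor}
Let $H$ be a maximal or maximal analytic Hardy field, and suppose $(\omega,\kappa),(\kappa,\kappa)\notin\cG$. Then each pc-sequence of length $\kappa$ in $H$ has a pseudolimit in $H$, and $\ci(H^{>\R})\ne\kappa$.
\end{cor}
\begin{proof}
Suppose $(a_\rho)_{\rho<\kappa}$ diverges in $H$. By Theorem~\ref{pcthm} and (F1) it has a pseudolimit in an extension in which $H$ is dense. Hence $(d_\rho)$ is coinitial in $H^>$, so $(1/d_\rho)$ is cofinal in $H$. Now (R), applied to the functions $n\mapsto\lceil\max_{[n,n+1]}1/d_\rho\rceil$, bounds $H$ in $\Cc$, contrary to (F1). The last assertion follows from (F2).
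\end{proof}

\section{Four Kinds of Gaps}\label{red}

\noindent
In this section and the next, $H\supseteq\R$ is a Liouville closed Hardy field. A \emph{growth gap} is a partition $(A,B)$ of $H^{>\R}$ into nonempty sets such that $A\prec B$, the set $A$ has no $\preceq$-largest element, and $B$ has no $\preceq$-least element. As in \cite{FG} it is \emph{wide} if $\exp A\subseteq A$, equivalently, $\log B\subseteq B$. Two pairs of subsets of $H$ are called \emph{equivalent} if their characters agree up to order and they are filled in the same Liouville closed Hardy field extensions of $H$. Ordered fields carry their standard valuation $v$.

\begin{lemma}\label{tri}
Let $y$ in an ordered field extension of $H$ fill a gap $G$ in $H$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $G$ has character $(\kappa,\kappa)$, and in each ordered field extension the elements filling $G$ are the pseudolimits of a fixed pc-sequence of length $\kappa$ in $H$;
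\item[(ii)] $y=h+gz^{\pm1}$ with $h\in H$, $g\in H^\times$, and $\R<z<H^{>\R}$;
\item[(iii)] $y=h\pm z$ or $y=h\pm1/z$, where $h\in H$ and $z$ fills a growth gap.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $v(y-H)$ has no maximum. Take $(a_\rho)_{\rho<\kappa}$ in $H$ with $v(y-a_\rho)$ strictly increasing and cofinal in it, and put $d_\rho:=|a_{\rho+1}-a_\rho|$. Then $a_{\rho+1}-d_\rho<y<a_{\rho+1}+d_\rho$, and both bounds are at distance $\sim d_\rho$ from $y$. So these bounds form strictly monotone sequences, cofinal in the left side and coinitial in the right side of $G$. This gives (i).

Otherwise take $h$ with $v(y-h)$ maximal. As $\R\subseteq H$, no element of $H$ is $\asymp y-h$. So $H^>$ splits into the elements $\prec y-h$ and those $\succ y-h$, and both parts are nonempty because $G$ is a gap. If the first part has a $\preceq$-largest element or the second a $\preceq$-least one, we get (ii). Otherwise we get (iii), with $z$ the larger of $|y-h|^{\pm1}$.
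\end{proof}

\noindent
Let $(A,B)$ be a growth gap, and put $A':=\{a':a\in A\}$, and likewise for $B$. Then $A'\prec B'$, and every element of $H$ has the form $\log g'$ with $g\in H$. Hence there is a gap in $H$ with $\log A'$ cofinal in its left side and $\log B'$ coinitial in its right side. This \emph{derived gap} is equivalent to $(A,B)$, via $g\mapsto\log g'$. It is invariant under adding real numbers. So if it falls under (iii) above, then $y=h\pm z$, and we say that the growth gap filled by $z$ \emph{succeeds} $(A,B)$.

\begin{lemma}\label{desc}
If $(A_1,B_1)$ succeeds $(A,B)$, then $\log B\subseteq B_1$. So if $(A,B)$ is not wide, then $A\cap B_1\ne\emptyset$.
\end{lemma}
\begin{proof}
Let $a\in A$, $b\in B$, and let $y=h\pm z$ be as above. No element of $H$ is $\asymp z$, so
$z\preceq y-\log a'\preceq\log(b'/a')\preceq\log b$, using $1\prec b'/a'\prec b^2$.
\end{proof}

\noindent
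A \emph{cascade} is an infinite sequence of growth gaps, none of them wide, each succeeding the previous one. Applying Lemma~\ref{tri} to a gap, and then to the derived gaps for as long as possible, yields:

\begin{prop}\label{four}
Each gap in $H$ is equivalent to one of the following:
\begin{enumerate}
\item[(I)] a gap as in Lemma~\ref{tri}\textup{(i)};
\item[(II)] the pair $(\R,H^{>\R})$, of character $(\omega,\ci(H^{>\R}))$;
\item[(III)] a wide growth gap;
\item[(IV)] the first term of a cascade.
\end{enumerate}
\end{prop}

\section{Filling Growth Gaps}\label{fill}

\noindent
Fix a growth gap $(A,B)$ of character $(\kappa,\lambda)$ such that neither (a) nor (b) of Theorem~\ref{A} holds.

\begin{theorem}\label{growth}
If $(A,B)$ is wide or is the first term of a cascade, then it is filled by an $H$-hardian germ.
\end{theorem}

\noindent
We begin with a continuous germ.

\begin{lemma}\label{cont}
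Some $\phi\in\Cc$ fills $(A,B)$.
\end{lemma}
\begin{proof}
Fix $g\in B$ and points $t_{i_0}<t_{i_0+1}<\cdots$ with $g(t_i)=i$. If $h\in H^{>\R}$ and $h\prec g$, then $0<h'<g'$, so $h$ increases by at most $1$ on $[t_i,t_{i+1}]$ for large $i$. For such $h$ put $X_h:=\{(i,m):i\ge i_0,\ 1\le m\le\min(i,h(t_i))\}$. These sets are $\subseteq^*$-increasing in $h$. As (a) fails, there is $Z$ with $X_a\subseteq^*Z\subseteq^*X_b$ for all $a\in A$ and all $b\in B$ with $b\prec g$. Let $\phi(t_i)$ be the number of $m$ with $(i,m)\in Z$, and let $\phi$ be affine in between. Then $a-2\le\phi\le b+1$ in $\Cc$ for all such $a$, $b$, which suffices.
\end{proof}

\subsection*{Wide gaps}
Put $y\ld0:=y$ and $y\ld{n+1}:=(y\ld n)^\dagger$. A germ $y\in\Cc^{<\infty}$ is \emph{overhardian} if all $y\ld n$ are defined and $y\ld n>_{\ex}y\ld{n+1}>_{\ex}0$. We quote from \cite{FG}, where (F3) and (F5) build on \cite{S}:
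\begin{enumerate}
\item[(F3)] A germ $y$ is overhardian iff it is hardian and $y>_{\ex}\exp_nx$ for all $n$. In that case $y^\dagger$ is overhardian, $\log y\prec y^\dagger$, and $(y^\dagger)^n<_{\ex}y$ for all $n$ \cite[5.7, 5.9, 5.11]{FG}.
\item[(F4)] An overhardian germ that fills a wide gap in $H$ is $H$-hardian \cite[6.3]{FG}.
\item[(F5)] Let $1\le a_0<a_1<\cdots$ tend to $\infty$, and let $\phi\colon[a_0,\infty)\to\R^>$ be increasing and $\Cc^\infty$ with $\phi^\dagger<\phi$. Then there is a function $y$ on $[a_0,\infty)$ with overhardian germ such that $y>_{\ex}\phi$, and $y(t)\le\exp_n(t\phi(t)+nt)$ for $n\ge1$ and $a_0\le t\le a_n$ \cite[5.17, and ``Upper bounds'' in Section~6]{FG}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{growth} for wide gaps]
By conjugation we arrange $x\in A$. If $\phi_0\in\Cc$ fills $(A,B)$, then so do all $\log_n\phi_0$ and $\exp_n\phi_0$. As (b) fails, Lemma~\ref{ctble} applies to $A$ and $(\log_n\phi_0)$, or after a change of sign to $B$ and $(\exp_n\phi_0)$. Either way we get $\phi,\psi\in\Cc$ filling $(A,B)$ with $\exp_n\phi\le\psi$ for all $n$.

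Next we decrease $\phi$ to make (F5) applicable. Represent $\phi$ by a positive function on $[a,\infty)$, take $c>0$ with $2c\max\alpha'<1$, and put
$$\theta(t):=\sup_{r\ge a}\big(1/\phi(r)-c\max(t-r,0)\big).$$
Then $\theta\ge1/\phi$ is decreasing and $c$-Lipschitz. For $h\in A$, the function $1/h$ is decreasing, $c$-Lipschitz, and $\ge1/\phi$ on some $[r_0,\infty)$, and the terms with $r\le r_0$ are negative for large $t$. Thus $\theta\le1/h$ eventually; in particular $\theta\to0$. For large $i$ choose $t_i$ with $\theta(t_i)=2^{-i}$, so $t_{i+1}-t_i\ge2^{-i-1}/c$. Set
$$\theta_1(t):=2^{1-i}-2^{-i}\alpha\Big(\frac{t-t_i}{t_{i+1}-t_i}\Big)\qquad(t_i\le t\le t_{i+1}).$$
Then $\theta_1$ is $\Cc^\infty$, with $\theta\le\theta_1\le4\theta$ and $-1<\theta_1'\le0$. So we may replace $\phi$ by $1/\theta_1$, after which $\phi$ is increasing and $\phi^\dagger<\phi$.

Since $\phi\ge x$, we have $\exp_n(x\phi+nx)\le\exp_{n+1}\phi\le\psi$ in $\Cc$. Choose $(a_n)$ such that for each $n\ge1$ this holds on $[a_{n-1},\infty)$. Then (F5) gives an overhardian $y$ with $\phi\le y\le\psi$, and (F4) applies.
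\end{proof}

\subsection*{Cascades}
We need two lemmas. The first passes from a growth gap to its derivatives while keeping control on one side.

\begin{lemma}\label{int}
Let $(A,B)$ be any growth gap that is not wide, filled by $\phi\in\Cc$. Then there are $q_-,q_+\in\Cc^1$ with $q_-\le\phi\le q_+$ and $A'\le q_\pm'\le B'$.
\end{lemma}
\begin{proof}
There are $a_0\in A$, $b_0\in B$ such that $g:=b_0^\dagger/a_0^\dagger$ satisfies $gA\subseteq A$. Indeed, if some $a_0\in A$ has $a_0^2\in B$, take $b_0:=a_0^2$, so $g=2$. Otherwise $A$ is closed under products; take $b_0\in B$ with $a_0:=\log b_0\in A$, so $g=a_0$. It follows that also $g^{-1}B\subseteq B$. Below, $a\in A$ and $b\in B$ satisfy $a_0\prec a\prec b\prec b_0$, so $a_0^\dagger<a^\dagger<b^\dagger<b_0^\dagger$.

Fix a large $t_0$, and for $t\ge t_0$ put
$$m_-(t):=\inf_{r\ge t}\frac{\phi(r)}{a_0(r)},\qquad m_+(t):=\sup_{r\ge t}\frac{\phi(r)}{b_0(r)},$$
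$$q_-(t):=\int_{t_0}^ta_0'm_-,\qquad q_+(t):=2\int_{t_0}^tb_0'm_+.$$
The functions $m_\pm$ are continuous and positive, $m_-$ increases, and $m_+$ decreases. Hence $q_-\le a_0m_-\le\phi\le b_0m_+\le q_+$ eventually. As $a/a_0$ eventually increases and $b/b_0$ eventually decreases, $a\le a_0m_-\le b_0m_+\le b$ in $\Cc$. Using this also for $ga$ and $b/(2g)$ gives
$$a'\le a_0^\dagger ga\le q_-'\le a_0^\dagger b\le b',\qquad a'\le b_0^\dagger a\le q_+'\le b_0^\dagger b/g\le b'.\qedhere$$
\end{proof}

\begin{lemma}\label{casc}
Let $w_n\in\Cc^1$ and $h_n\in H$ satisfy $w_n'=\pm\exp(h_n\pm w_{n+1})$ and $1\prec w_{n+1}\prec w_n$ for all $n$. Suppose that for all $n$ and $h\in H$, either $h\prec w_n$ or $w_n\prec h$. Then $w_0$ is $H$-hardian.
\end{lemma}
\begin{proof}
By induction on $k$, all $w_n$ lie in $\Cc^k$. The ring generated over $H$ by the $\ex^{\pm w_n}$ is closed under differentiation. For $h\in H^>$ and integers $e_0,\dots,e_n$, not all zero, the sum $\log h+\sum_ie_iw_i$ has a dominant term and tends to $\pm\infty$. So each nonzero element of this ring is asymptotic to one of its terms $h\exp\sum_ie_iw_i$, hence is a unit of $\Cc^{<\infty}$. Thus $\ex^{w_0}$ is $H$-hardian, and so is $w_0$.
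\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth} for cascades]
Let $(A_n,B_n)$ be the terms of the cascade. The derived gap of $(A_n,B_n)$ is filled by $h_n+e_nz$, where $h_n\in H$, $e_n=\pm1$, and $z$ fills $(A_{n+1},B_{n+1})$. Given $\epsilon_0=\pm1$, put $\epsilon_{n+1}:=e_n\epsilon_n$. Let $(P_n,Q_n)$ be $(A_n,B_n)$ if $\epsilon_n=1$, and $(-B_n,-A_n)$ otherwise. Set
$$F_n(w):=\epsilon_n\exp(h_n+\epsilon_nw).$$
Then $F_n$ is strictly increasing, the sets $F_n(P_{n+1})$ and $P_n'$ are mutually cofinal, and $F_n(Q_{n+1})$ and $Q_n'$ are mutually coinitial. So all $P_n$ have the same cofinality $\mu$. As (b) fails, we can choose $\epsilon_0$ such that $(\omega,\mu)\notin\cG$. Since $P_n+\R=P_n$, integration shows that for $w\in\Cc^1$,
\begin{equation}\label{up}
w'\ge P_n'\ \Longrightarrow\ w\ge P_n.
\end{equation}

By Lemma~\ref{cont} some $\phi_0\in\Cc$ fills $(P_0,Q_0)$. Given $\phi_n$ filling $(P_n,Q_n)$, Lemma~\ref{int} yields $q_n\in\Cc^1$ with $q_n\le\phi_n$ and $P_n'\le q_n'\le Q_n'$. Then $\phi_{n+1}:=F_n^{-1}(q_n')$ fills $(P_{n+1},Q_{n+1})$. In this way we obtain
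$$P_n\le q_n\le Q_n,\qquad F_n(q_{n+1})\le q_n'\qquad\text{for all }n.$$
Fix continuous representatives and reals $r_n$ such that $q_n$ is $\Cc^1$ on $[r_n,\infty)$ and the last inequality holds on $[r_{n+1},\infty)$.

Consider the tree of sequences $\pi=(c_0,\dots,c_n)$ with $c_i\ge r_i$ for all $i$. Define $w_i^\pi\colon[c_i,\infty)\to\R$ by downward recursion on $i\le n$. Put $w_n^\pi:=q_n$. For $i<n$, put $w_i^\pi:=q_i$ on $[c_i,c_{i+1}]$, and
$$w_i^\pi(t):=q_i(c_{i+1})+\int_{c_{i+1}}^tF_i(w_{i+1}^\pi)\qquad(t\ge c_{i+1}).$$
Downward induction on $i$, using \eqref{up} and the monotonicity of $F_i$, gives:
\begin{enumerate}
\item $w_i^\pi\le q_i$ on $[c_i,\infty)$, and $w_i^\pi\ge P_i$ in $\Cc$;
\item $w_i^{\pi c}=w_i^\pi$ on $[c_i,c]$;
\item $w_i^{\pi c}\le w_i^{\pi c^*}$ on $[c_i,\infty)$ whenever $c\le c^*$.
\end{enumerate}
For (3) with $i=n$, note that $w_n^{\pi c}\le q_n=w_n^{\pi c^*}$ up to $c^*$, and that both sides have the same derivative after $c^*$.

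For each $k$ take an increasing cofinal sequence $(p_{\rho,k})_{\rho<\mu}$ in $P_k$, represented on $[0,\infty)$. Let $X_{\rho,k}$ consist of the nodes $\pi=(c_0,\dots,c_n)$ with $n>k$ and $w_k^\pi(t)<p_{\rho,k}(t)$ for some $t\ge c_n$. Hypothesis (ii) of Lemma~\ref{tree} is clear. For (i), apply (1) to the least successor of a given node, and then use (3). Take a branch $(c_n)$ as in that lemma. By (2) there are functions $w_k$ that agree with $w_k^{(c_0,\dots,c_n)}$ on $[c_k,c_{n+1}]$ for all $n\ge k$. Their germs satisfy $w_k'=F_k(w_{k+1})$ and $P_k\le w_k\le q_k\le Q_k$. Thus $A_k\prec w_k\prec B_k$, and $w_{k+1}\prec w_k$ by Lemma~\ref{desc}. By Lemma~\ref{casc}, the germ $\epsilon_0w_0$ is as required.
\end{proof}

\subsection*{Proof that (iii) implies (i) and (ii) in Theorem~\ref{A}}
Extend the given Hardy field to a maximal, respectively maximal analytic, Hardy field $M$. If no element of $M$ lies between the given sets, then $M$ has a gap of character $(\kappa,\lambda)$. Apply Proposition~\ref{four}. In case (I) we have $\kappa=\lambda$, and the failure of (a) and (b) contradicts Corollary~\ref{pccor}. In case (II) we have $\{\kappa,\lambda\}=\{\omega,\ci(M^{>\R})\}$, and the failure of (a) and (c) contradicts the same corollary. In cases (III) and (IV), Theorem~\ref{growth} gives an $M$-hardian $z$ that fills a growth gap. Then $M$ has no element between $z$ and $2z$, contrary to (F1). \qed

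\section{Constructing Unfillable Gaps}\label{ex}

\noindent
The remaining implications of Theorem~\ref{A} follow from:

\begin{theorem}\label{unfill}
If one of \textup{(a)}, \textup{(b)}, \textup{(c)} holds, then some analytic Hardy field has subsets $A<B$ of character $(\kappa,\lambda)$ such that no Hardy field containing $A\cup B$ has an element between them. For \textup{(b)} and \textup{(c)} we can arrange that a continuous germ fills $(A,B)$.
\end{theorem}

\noindent
We use two more results. The second is a form of Whitney's approximation theorem.
\begin{enumerate}
\item[(F6)] There is an analytic hardian germ $E$ with $E(x+1)=\exp E$ (Kneser~\cite{K}, Boshernitzan~\cite{Bo}).
\item[(F7)] For $f\in\Cc^\infty$ and $0<_{\ex}\varepsilon\in\Cc$ there is an analytic germ $g$ with $|(f-g)^{(k)}|<_{\ex}\varepsilon$ for all $k$ \cite[Corollary~1.8]{AH}.
\end{enumerate}
By (F3), $E$ is overhardian. After a translation we may assume that it is represented on $[0,\infty)$ by a solution of the functional equation with $E\ge4$ and $E'\ge1$. We write $E(u)$ for $E\circ u$, so $\log_nE(u)=E(u-n)$.

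\subsection*{Families of overhardian germs}

\begin{lemma}\label{tame}
Let $u\in\Cc^\infty$ tend to $+\infty$, with $u'>_{\ex}0$. Suppose $1/u'$ and all $u^{(k)}$ with $k\ge1$ are $\preceq E(u-n)$ for every $n$. Then $y:=E(u)$ is overhardian.
\end{lemma}
\begin{proof}
The germs $r\in\Cc^\infty$ with $r^{(k)}\preceq E(u-n)$ for all $k$, $n$ form a differential ring $R$, in which $u'$ is a unit. We show by induction that $y\ld n=r_nE\ld n(u)$ with $r_n$ a positive unit of $R$. Take $r_0=1$. Given $r_n$, we have
$$y\ld{n+1}=u'(1+e)E\ld{n+1}(u),\qquad e:=(r_n^\dagger/u')\,h(u),\quad h:=1/E\ld{n+1}.$$
Each derivative of $e$ is an $R$-linear combination of the $h^{(i)}(u)$. By \eqref{J} and (F3), $h^{(i)}\prec h^{1/2}\le E(x-n-1)^{-1/2}$. So $e$ and all its derivatives tend to $0$, and $r_{n+1}:=u'(1+e)$ is a positive unit of $R$. Finally, $E\ld n/E\ld{n+1}\ge E\ld{n+1}\ge E(x-n-1)$ gives $y\ld n/y\ld{n+1}\to+\infty$.
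\end{proof}

\begin{lemma}\label{joint}
Let $(y_\iota)$ be a family of overhardian germs such that for any two distinct pairs $(\iota,n)$, one of the corresponding germs $\log_{n+1}y_\iota$ is $\prec$ the other. Then all $y_\iota$ lie in one Hardy field.
\end{lemma}
\begin{proof}
For overhardian $y$ we have $\log y\prec y^\dagger\prec(\log y)^2$, so $\log y\ld n\asymp\log_{n+1}y$ by induction. Hence the quotient of two distinct monomials in the $y_\iota\ld n$ tends to $0$ or $\infty$. The $\R$-algebra spanned by these monomials is closed under differentiation, and its nonzero elements are units of $\Cc^{<\infty}$.
\end{proof}

\begin{cor}\label{chain}
Let $(w_\rho)_{\rho<\kappa}$ be a strictly increasing sequence in $\Cc^\infty$ below a strictly decreasing sequence $(w^\sigma)_{\sigma<\lambda}$ in $\Cc^\infty$. Suppose the difference of any two of these germs is $\succeq1/x$, and each of them satisfies
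$$|w|\le1/4,\qquad w'\ge-1/4,\qquad w^{(k)}\preceq E(x-n)\quad\text{for all }k,n.$$
Then some analytic Hardy field has subsets $A<B$ of character $(\kappa,\lambda)$ such that the continuous germs filling $(A,B)$ are exactly the $E(x+w)$ with $w\in\Cc$ and $w_\rho\le w\le w^\sigma$ for all $\rho$, $\sigma$.
\end{cor}
\begin{proof}
Make the given germs analytic by (F7) with $\varepsilon=\ex^{-x}$. This preserves the hypotheses, with $1/3$ in place of $1/4$, as well as the set of $w$ between the two sequences. For each given $w$ the germ $E(x+w)$ is overhardian, by Lemma~\ref{tame}. For distinct pairs $(w,n)$ the germs $x+w-n$ differ by $\succeq1/x$. Since $E^\dagger$ eventually increases and $E^\dagger(x-m)\succ x$ for each $m$, the quotient of the corresponding germs $E(x+w-n)$ tends to $0$ or $\infty$. So Lemma~\ref{joint} applies, and we take $A:=\{E(x+w_\rho):\rho<\kappa\}$ and $B:=\{E(x+w^\sigma):\sigma<\lambda\}$.
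\end{proof}

\noindent
The functions $\chi_j:=\alpha(x-j+1)-\alpha(x-j)$ form a partition of unity on $[0,\infty)$ with $\chi_j(j)=1$. For $X\subseteq\N$ put
$$\nu_X:=\sum_j\frac{|X\cap[0,j]|}{j+1}\,\chi_j.$$
Then $0\le\nu_X\le1$, and each derivative of $\nu_X$ is bounded independently of $X$. If $X\subseteq^*Y$ and $Y\setminus X$ is infinite, then $\nu_Y-\nu_X\ge1/x$ eventually. Below, $\eta>0$ is a sufficiently small absolute constant.

\subsection*{Case (a)}
Let $(X_\rho)$, $(Y_\sigma)$ be a $(\kappa,\lambda)$-gap in $\mathcal P(\N)/\mathrm{fin}$. Put $w_X:=\eta\big(\nu_X+3\sum_{j\in X}\chi_j\big)$, and apply Corollary~\ref{chain} to $(w_{X_\rho})$ and $(w_{Y_\sigma})$. If $w\in\Cc$ were between these sequences, then $\{j:w(j)>2\eta\}$ would interpolate the given gap. So not even a continuous germ fills $(A,B)$.

\subsection*{Case (b)}
Here we force every germ in the gap to be too steep at certain places. Take natural numbers $n_j\le j$ such that each \emph{column} $C_n:=\{j:n_j=n\}$ is infinite. Call a subset of $\N$ \emph{thin} if it meets each column in a finite set. By (R) there are unbounded $\le^*$-increasing sequences $(f_\rho)_{\rho<\kappa}$ and $(g_\sigma)_{\sigma<\lambda}$ in $\N^\N$. Replacing $g_\sigma(n)$ by $\max(n,g_\sigma(0),\dots,g_\sigma(n))$, we arrange that each $g_\sigma$ is increasing. The sets
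$$X_\rho:=\{j:j\le f_\rho(n_j)\},\qquad Y_\sigma:=\{j:j\le g_\sigma(n_j)\}$$
are thin, and both sequences are $\subseteq^*$-increasing.

\medskip\noindent\emph{Claim: no thin $Z$ satisfies $X_\rho\cap Y_\sigma\subseteq^*Z$ for all $\rho$, $\sigma$.}\medskip

\noindent
Given such $Z$, pick $h(n)\in C_n\setminus Z$. For all $\rho$, $\sigma$ we have $\min(f_\rho(n),g_\sigma(n))<h(n)$ for almost all $n$. Choose $\rho$ such that $D:=\{n:f_\rho(n)\ge h(n)\}$ is infinite. Then each $g_\sigma$ is below $h$ at almost all points of $D$. So $n\mapsto h(\min(D\setminus[0,n)))$ bounds $(g_\sigma)$, a contradiction.

By the claim, neither sequence of sets is eventually constant modulo finite sets, so we may assume both increase strictly. Put $M_j:=E(j-n_j)\ge4$ and $t_j:=j+\frac14$, and let
$$\beta_j:=\alpha(4(x-j))-\alpha(4(x-j)-3),\qquad\gamma_j:=\alpha(M_j(x-t_j))\,\beta_j.$$
These functions have support in $[j,j+1]$, with $0\le\gamma_j\le\beta_j\le1$, $\gamma_j(t_j)=0$, and $\gamma_j(t_j+1/M_j)=1$. The $\gamma_j'$ are uniformly bounded from below. Set
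\begin{align*}
w_\rho&:=\eta\Big(\nu_{X_\rho}-2+5\sum_{j\in X_\rho}\gamma_j\Big),\\
w^\sigma&:=\eta\Big(2-\nu_{Y_\sigma}+5\sum_{j\in Y_\sigma}\gamma_j+5\sum_{j\notin Y_\sigma}\beta_j\Big).
\end{align*}
We have $\gamma_j^{(k)}=O(M_j^k)$. Along a thin set $n_j\to\infty$, so $M_j^k\le E(j-n)$ for almost all $j$ in it, for fixed $k$, $n$. Thus Corollary~\ref{chain} applies. The resulting pair $(A,B)$ is filled by the continuous germ $E(x+5\eta\sum_j\gamma_j)$.

Suppose a hardian germ $y=E(x+w)$ fills $(A,B)$. For almost all $j\in X_\rho\cap Y_\sigma$ we have $w(t_j)\le2\eta$ and $w(t_j+1/M_j)\ge3\eta$. Hence $X_\rho\cap Y_\sigma\subseteq^*Z$, where
$$Z:=\{j:\ w'(t)\ge\eta M_j\text{ for some }t\in[j,j+1]\}.$$
Fix $n$. The germ $g:=\log_{n+3}y=E(x+w-n-3)$ is hardian and $\succ1$, so $1+w'\le g'\le g^2\le E(x-n-2)^2$. On $[j,j+1]$ with large $j\in C_n$ this gives $w'\le E(j-n-1)^2=o(M_j)$. So $Z$ is thin, contradicting the claim.

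\subsection*{Case (c)}
By symmetry assume $(\kappa,\lambda)=(\omega,\mu)$. This time the gap in $\mathcal P(\N)/\mathrm{fin}$ is encoded in second derivatives. Let $(X_\rho)$, $(Y_\rho)$ be a $(\mu,\mu)$-gap with $X_\rho\subseteq Y_\rho$, and put $R_\rho:=Y_\rho\setminus X_\rho$. Set
$$c_\rho(j):=3j^2+|R_\rho\cap[0,j)|+3j\cdot1_{R_\rho}(j),\qquad M_j:=E(3j^2+3j),\qquad t_j:=j+\tfrac14.$$
Each $c_\rho$ is increasing, and $c_\rho-c_\sigma\to\infty$ for $\rho<\sigma$. Fix a $\Cc^\infty$-function $\zeta$ with support in $(-\frac14,\frac14)$ such that $|\zeta'|\le\frac12$, $\zeta(0)=\zeta'(0)=0$, and $\zeta''(0)=1$. For $j\le t\le j+1$ define
\begin{align*}
u_\rho(t):={}&t+c_\rho(j)+\big(c_\rho(j+1)-c_\rho(j)\big)\,\alpha(2(t-j)-1)\\
&+1_{X_\rho}(j)\,M_j^{-1}\zeta\big(M_j(t-t_j)\big).
\end{align*}
Then $u_\rho$ is $\Cc^\infty$ with $u_\rho'\ge\frac12$. For $\rho<\sigma$ and $D:=(u_\sigma')^{-1}\partial$ we have:
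\begin{enumerate}
\item $u_\rho-u_\sigma\to\infty$;
\item $1/Du_\rho$ and all $D^ku_\rho$ with $k\ge1$ are $\preceq E(u_\rho-n)$ for every $n$;
\item $u_\rho'(t_j)=1+o(1)$ and $u_\rho''(t_j)=1_{X_\rho}(j)M_j+o(1)$ as $j\to\infty$;
\item $u_\rho(t_j)\le3j^2+2j+1$ for almost all $j\notin R_\rho$.
\end{enumerate}
Only (2) needs comment. On $[j+\frac12,j+1]$ each function in question is bounded by a polynomial in $j$. On $[j,j+\frac12]$ with $j$ large there are two possibilities. If $1_{X_\rho}(j)=1_{X_\sigma}(j)$, then $u_\rho-u_\sigma$ is constant there, so $Du_\rho=1$. Otherwise $j\in X_\sigma\setminus X_\rho$, so $j\in R_\rho$. Then each function is bounded by a fixed power of $M_j$, while $u_\rho\ge3j^2+4j$ gives $E(u_\rho-n)\ge\exp M_j$.

Now make each $u_\rho$ analytic by (F7), with $\varepsilon\le\exp(-M_j)$ on $[j,j+1]$. The functions in (2) are polynomials in $1/u_\rho'$, $1/u_\sigma'$, and derivatives of $u_\rho$, $u_\sigma$, each of which is bounded by a power of $M_j$ on $[j,j+1]$. So they change by $o(1)$, and (1)--(4) persist.

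Put $y_\rho:=E(u_\rho)$. For $\rho<\sigma$ we have $y_\rho\circ y_\sigma^{\inv}=E(u)$ with $u:=(u_\rho\circ u_\sigma^{\inv})\circ E^{\inv}$. The germ $E^{\inv}$ is hardian with $1\prec E^{\inv}\prec x$, so its derivatives of positive order are bounded and $1/(E^{\inv})'\prec x^2$. Also $x\le E(u-n)$ for all $n$, by (1). Hence (2), the chain rule, and Lemma~\ref{tame} show that $y_\rho\circ y_\sigma^{\inv}$ is overhardian. For fixed $\sigma>0$ these germs lie in one Hardy field, by (1) and Lemma~\ref{joint}. Conjugating by $y_0\circ y_\sigma^{\inv}$, we see that the germs
$$\ell_\rho:=y_\rho\circ y_0^{\inv}$$
with $\rho<\sigma$ lie in one Hardy field. As $\sigma$ was arbitrary, all $\ell_\rho$ generate an analytic Hardy field. They are positive infinite and strictly decreasing. Let $A:=\N$ and $B:=\{\ell_\rho:\rho<\mu\}$. The continuous germ $y_0^{\inv}$ fills $(A,B)$.

Suppose $A<\ell<B$ in some Hardy field, and put $z:=\ell\circ y_0$. Given $\rho$, the germ $g:=\ell\circ\ell_\rho^{\inv}$ is hardian with $1\prec g\prec x$. So $x^{-2}\prec g'\prec1$, and thus $g''/g'\preceq1/x$. From $z=g\circ E\circ u_\rho$ we get
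$$\frac{z''}{z'}=G(u_\rho)\,u_\rho'+\frac{u_\rho''}{u_\rho'},\qquad\text{where }G:=\frac{g''(E)}{g'(E)}E'+\frac{E''}{E'}\preceq E^\dagger\prec E.$$
By (3) and (4),
$$\frac{z''(t_j)}{M_j\,z'(t_j)}=1_{X_\rho}(j)+o(1)\qquad(j\to\infty,\ j\notin R_\rho).$$
The left-hand side does not depend on $\rho$. So the set $Z$ of $j$ at which it exceeds $\frac12$ satisfies $X_\rho\subseteq^*Z\subseteq^*Y_\rho$ for all $\rho$, a contradiction. This proves Theorem~\ref{unfill}, and with it Theorem~\ref{A}. \qed

\begin{proof}[Proof of Corollary~\ref{B}]
The first assertion follows from Theorem~\ref{A}, since $(\omega_1,\omega_1)$ and $(\omega,\fb)$ lie in $\cG$. Under the Proper Forcing Axiom, $\fb=2^{\aleph_0}=\omega_2$ and $\cG=\{(\omega_1,\omega_1),(\omega,\omega_2),(\omega_2,\omega)\}$; see \cite{Sch} and \cite[Chapter~8]{T}. This gives the second assertion. For the third, take $A$, $B$ as in Case~(b) with $\kappa=\lambda=\fb$, a germ $\phi\in\Cc$ filling $(A,B)$, and a maximal Hardy field $M\supseteq A\cup B$. Then $\phi-h$ is a unit of $\Cc$ for all $h\in M$. As $M$ is real closed, $P(\phi)$ is a unit for each nonzero $P\in M[Y]$. So $\phi$ generates a subfield of $\Cc$ that properly contains $M$.
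\end{proof}

\section{Changing the Ambient Hardy Field}\label{amb}

\noindent
We prove Theorem~\ref{C}. Take maximal Hardy fields $M\supseteq H$ and $F\supseteq A\cup B$, with $A<f<B$ for some $f\in F$. Then $K:=M\cap F$ is Liouville closed and contains $\R\cup A\cup B$. Suppose no element of $M$ lies between $A$ and $B$.

If $A$ or $B$ is empty, or $A$ has a maximum, or $B$ has a minimum, then one of $\pm f$, $\pm1/(f-h)$ with $h\in K$ is an upper bound for $M$, contrary to (F1). So $A$, $B$ determine a gap in $K$ that is filled in $F$ but not in $M$. By Proposition~\ref{four}, the same is true of a pair of one of the kinds (I)--(IV) in $K$.

In case (I), a pc-sequence in $K$ of regular length diverges in $M$ and has a pseudolimit $g\in F$. Its length is uncountable, by Corollary~\ref{pccor}. Apply Lemma~\ref{scales} in $M$. The elements $b_\rho$, $d_\rho$, $s_\rho$ lie in $K$, and $(g-b_\rho)/d_\rho\prec1$ in the Hardy field $F$. So $g$ is an $n$-limit for all $n$. By Lemma~\ref{crit}, $g$ is $M$-hardian, so $g\in M$, a contradiction.

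In case (II), a logarithmic sequence $(\ell_\rho)$ in $K$ is also one in $M$, so $(\ell_\rho^{\dagger\dagger})$ diverges in $M$ by (F2). Take $\ell\in F$ with $\R<\ell<K^{>\R}$. Then $(1/\ell_{\rho+2})'\prec\ell^\dagger\prec\ell_{\rho+2}'$, so $\ell_{\rho+1}\prec\ell_\rho^\dagger/\ell^\dagger\prec\ell_{\rho+1}\ell_{\rho+2}^2$. This gives $\ell_\rho^{\dagger\dagger}-\ell^{\dagger\dagger}\sim\ell_{\rho+1}^\dagger$. Thus $\ell^{\dagger\dagger}\in F$ is a pseudolimit, and the argument for (I) applies to a cofinal subsequence.

In case (III), conjugate all three fields by an element of the left side of the wide gap. An element of $F$ filling the gap is then overhardian by (F3), hence $M$-hardian by (F4), again a contradiction.

In case (IV), use the notation from the proof of Theorem~\ref{growth}, with $\epsilon_0=1$. Take $w_0\in F$ filling $(P_0,Q_0)$. Then $w_{n+1}:=F_n^{-1}(w_n')\in F$ fills $(P_{n+1},Q_{n+1})$, and none of these pairs is filled in $M$. By Lemmas~\ref{desc} and~\ref{casc}, $w_0$ is $M$-hardian. This last contradiction completes the proof. \qed

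\begin{thebibliography}{ADH}

\bibitem[ADH]{book} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud., vol.~195, Princeton University Press, 2017.

\bibitem{AH} M. Aschenbrenner, L. van den Dries, \emph{Analytic Hardy fields}, Compos. Math. \textbf{161} (2025), 3338--3379; arXiv:2311.07352.

\bibitem{FG} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Filling gaps in Hardy fields}, arXiv:2308.02446 (cited in the version of May 2024).

\bibitem{TM} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{The theory of maximal Hardy fields}, arXiv:2408.05232.

\bibitem{APC} M. Aschenbrenner, N. Pynn-Coates, \emph{Characterizing the surreals of countable length}, arXiv:2612.30277.

\bibitem{Bo} M. Boshernitzan, \emph{Hardy fields and existence of transexponential functions}, Aequationes Math. \textbf{30} (1986), 258--280.

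\bibitem{H} F. Hausdorff, \emph{Summen von $\aleph_1$ Mengen}, Fund. Math. \textbf{26} (1936), 241--255.

\bibitem{K} H. Kneser, \emph{Reelle analytische L\"osungen der Gleichung $\varphi(\varphi(x))=e^x$ und verwandter Funktionalgleichungen}, J. Reine Angew. Math. \textbf{187} (1950), 56--67.

\bibitem{R} F. Rothberger, \emph{Sur les familles ind\'enombrables de suites de nombres naturels et les probl\`emes concernant la propri\'et\'e C}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 109--126.

\bibitem{Sch} M. Scheepers, \emph{Gaps in $\omega^\omega$}, in: Set Theory of the Reals, Israel Math. Conf. Proc., vol.~6, 1993, pp.~439--561.

\bibitem{S} G. Sj\"odin, \emph{Hardy-fields}, Ark. Mat. \textbf{8} (1970), 217--237.

\bibitem{T} S. Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math., vol.~84, American Mathematical Society, 1989.

\end{thebibliography}

\end{document}
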